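\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\malce}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\ji}{\ensuremath{\mathsf{ji}}}
\newcommand{\fji}{\ensuremath{\mathsf{fji}}}
\newcommand{\excl}{\operatorname{\mathsf{Excl}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
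\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bPV}{\mathbf{PV}}
\newcommand{\bMet}{\mathbf{Met}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Pseudovarieties generated by join irreducible semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Rhodes, and Steinberg asked which pseudovarieties of finite semigroups are joins of join irreducible ones.
We answer this question for pseudovarieties closed under concatenation and for saturated pseudovarieties of groups.
Every finite semigroup embeds in a join irreducible semigroup that lies in its closure under concatenation.
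Hence each pseudovariety closed under concatenation, such as that of aperiodic semigroups or any level of Krohn--Rhodes complexity, is a directed union of join irreducible pseudovarieties.
Among groups, join irreducibility is scarce: a saturated pseudovariety of groups is a join of join irreducibles if and only if it is generated by groups with trivial Frattini subgroup, and for each prime~$p$ there are only finitely many join irreducible pseudovarieties of $p$-groups that are not abelian.
We also show that join irreducibility is decidable for finite nilpotent groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Eilenberg's correspondence~\cite{Eil76} identifies the varieties of regular languages with the members of the lattice~$\bPV$ of pseudovarieties of finite semigroups.
A join in this lattice records what can be built from given semigroups by direct products, or from given languages by Boolean operations.
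The pseudovarieties that are prime for the join are basic objects in the spectral theory of~$\bPV$ developed by Rhodes and Steinberg \cite[Chapter~7]{RS09}.
A nontrivial pseudovariety~$\bV$ is
\begin{enumerate}[\ (1)]
\item \textit{join irreducible} (\ji) if $\bV\subseteq\bigvee_i\bV_i$ always implies that $\bV\subseteq\bV_i$ for some~$i$;
\item \textit{finite join irreducible} (\fji) if this implication holds for finite families.
\end{enumerate}
Let $\gen S$ denote the pseudovariety generated by a finite semigroup~$S$.
Every {\ji} pseudovariety has this form, and~$S$ is called {\ji} when $\gen S$ is.
Equivalently, the \textit{exclusion class} $\excl(S)=\{T\mid S\notin\gen T\}$ is a pseudovariety \cite[Theorem~7.1.2]{RS09}.

Lee, Rhodes, and Steinberg~\cite{LRS19} initiated the systematic study of {\ji} semigroups and classified those of order at most five.
The classification has since reached order six \cite{LRS22,LR26}.
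Not every pseudovariety is a join of {\ji} ones, and the first problem posed in~\cite{LRS19} is to find out which are.
Write $\bV^{\ji}$ for the join of all {\ji} subpseudovarieties of~$\bV$.

\begin{question}[cf.\ {\cite[Question~1.1]{LRS19}}]\label{Q:main}
Which pseudovarieties $\bV$ satisfy $\bV^{\ji}=\bV$?
\end{question}

This paper answers Question~\ref{Q:main} for two large families.
A description valid for all pseudovarieties is not obtained; for instance, the pseudovariety of $\mathscr J$-trivial semigroups belongs to neither family.

\subsection{Pseudovarieties closed under concatenation}

A pseudovariety is \textit{closed under concatenation} if its class of recognizable languages is.
The least such pseudovariety containing~$\bV$ is the Mal'cev product $\bA\malce\bV$, where~$\bA$ is the pseudovariety of aperiodic semigroups \cite{Str79,CPS06}.
Examples are~$\bA$ itself, the Krohn--Rhodes complexity pseudovarieties, and the pseudovariety~$\ov\bH$ of semigroups whose subgroups lie in a given pseudovariety~$\bH$ of groups.

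Irreducibility of these examples was studied by Margolis, Sapir, and Weil~\cite{MSW98}, by Rhodes and Steinberg \cite[Section~7.4]{RS09}, and by Almeida and Kl\'ima \cite{AK16,AK20}, who proved that pseudovarieties closed under concatenation are~{\fji}.
As Corollary~\ref{C:ext} shows, being {\fji} does not ensure generation by {\ji} members.
The Kov\'acs--Newman semigroups of \cite[Section~7.4]{RS09} form a large supply of {\ji} semigroups, but each has a nonsolvable subgroup.
Our first result places no demand on subgroups.

\begin{theorem}\label{T:A}
Every finite semigroup~$S$ embeds in a {\ji} semigroup that belongs to $\bA\malce\gen S$.
Consequently, every pseudovariety closed under concatenation is a directed union of {\ji} pseudovarieties.
\end{theorem}

A directed union of {\ji} pseudovarieties is {\fji}, so this strengthens the theorem of Almeida and Kl\'ima for the lattice~$\bPV$.
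Their theorem also covers ordered semigroups, which are not considered here.

\subsection{Groups}

A finite group is \textit{monolithic} if it has exactly one minimal normal subgroup, its \textit{monolith}.
Such a group is {\ji} if its monolith is non-abelian, by a theorem of Kov\'acs and Newman \cite[Section~7.4]{RS09}, or abelian and complemented, by a theorem of Bergman \cite[Subsection~4.6]{LRS19}; see also \cite{Ber24,Kov74}.
These are the cases in which the Frattini subgroup $\Phi(G)$ is trivial.
We show that the remaining {\ji} groups contribute at most a metabelian kernel.

For pseudovarieties $\bU$ and~$\bH$ of groups, $\bU*\bH$ consists of the groups having a normal subgroup in~$\bU$ with quotient in~$\bH$.
Let $\bMet$ and~$\bG_p$ be the pseudovarieties of metabelian groups and of $p$-groups, and let $\bH^\Phi$ be generated by the groups $G/\Phi(G)$ with $G\in\bH$.
The pseudovariety $\bH$ is \textit{saturated} if $G/\Phi(G)\in\bH$ implies that $G\in\bH$.
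All extension-closed pseudovarieties are saturated, as are those of nilpotent groups and of supersolvable groups.

\begin{theorem}\label{T:B}
Let $\bH$ be any pseudovariety of groups. Then
\[
\bH^\Phi\subseteq\bH^{\ji}\subseteq\bMet*\bH^\Phi.
\]
If $\bH$ is saturated, then $\bH$ is a join of {\ji} pseudovarieties if and only if $\bH=\bH^\Phi$.
\end{theorem}

For example, a supersolvable group with trivial Frattini subgroup is metabelian, so neither the nilpotent nor the supersolvable groups form a join of {\ji} pseudovarieties.

\begin{corollary}\label{C:ext}
An extension-closed pseudovariety of groups is a join of {\ji} pseudovarieties if and only if it is not of the form~$\bG_p$.
Each $\bG_p$ is nevertheless~{\fji}.
\end{corollary}

Thus $\bG_p$ and $\bG_p^{\ji}$ have the same {\ji} members but remain distinct in the maximal distributive image of~$\bPV$.
That image is therefore not determined by the {\ji} pseudovarieties.

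\subsection{Nilpotent groups}

The nontrivial cyclic $p$-groups are {\ji}, and so is the quaternion group \cite[Subsection~4.7]{LRS19}.
For a fixed prime, there are few other examples.

\begin{theorem}\label{T:C}
\begin{enumerate}[\rm(i)]
\item For each prime~$p$, only finitely many {\ji} pseudovarieties of $p$-groups are non-abelian.
In particular, the groups in $\bG_p^{\ji}$ have bounded nilpotency class.
\item It is decidable whether a finite nilpotent group is~{\ji}.
\end{enumerate}
\end{theorem}

Part~(ii) settles the case of nilpotent groups in \cite[Question~1.2]{LRS19}.

\subsection{Commutative semigroups}

We also record that the list of commutative {\ji} pseudovarieties in~\cite{LRS19} is complete (Proposition~\ref{P:com}), which answers \cite[Question~1.6]{LRS19}.
The {\ji} subpseudovarieties of several particular pseudovarieties are determined in~\cite{LR26}, and no priority is claimed for this elementary result.

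\subsection{Organization}

Theorem~\ref{T:A} is proved in Section~\ref{sec:embed}.
Section~\ref{sec:general} contains a necessary condition for a group to be~{\ji}.
It is applied in Section~\ref{sec:groups} to prove Theorem~\ref{T:B} and Corollary~\ref{C:ext}, and in Section~\ref{sec:p} to prove Theorem~\ref{T:C}.
Commutative semigroups are treated in Section~\ref{sec:com}.

\section{Embeddings into join irreducible semigroups}\label{sec:embed}

In this section, a {\ji} semigroup is attached to each regular biunitary submonoid of a free monoid.
The submonoid is then chosen so as to encode a given multiplication table.

The free profinite semigroup on a finite alphabet~$\A$ is denoted by $\wh{\A^+}$, and the closure of a language~$Y$ by~$\ov Y$.
Recall that if~$e$ is an idempotent in the minimal ideal of a profinite semigroup~$T$, then $eTe$ is a group.
See \cite{Alm94,RS09} for background.

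\subsection{The pseudovariety $\gen{S_K}$}

Let $\B$ be a finite alphabet.
A submonoid~$K$ of~$\B^*$ is \textit{biunitary} if $u,v,uwv\in K$ implies that $w\in K$.
Suppose that $K$ is biunitary and regular.
Form $\A=\B\cup\{a,b,c\}$ with three new letters, and let~$S_K$ be the syntactic semigroup of
\[
L_K=\A^*aKb\A^*.
\]
Let $Y$ be the set of words outside~$L_K$ that begin and end with~$c$.
No word in $aKb$ contains~$c$, so $Y$ is a subsemigroup of~$\A^+$ and $YuY\subseteq Y$ for every word $u\notin L_K$.
Choose idempotents $\be$ and~$\bff$ in the minimal ideals of $\ov Y$ and~$\ov K$, respectively; the latter may be the empty word.

\begin{theorem}\label{T:SK}
The pseudovariety $\gen{S_K}$ is {\ji} and
\begin{equation}\label{eq:SK}
\excl(S_K)=[\![\,(\be a\bff b\be)^\omega\approx\be\,]\!].
\end{equation}
\end{theorem}

\begin{proof}
Put $\bz=\be a\bff b\be$.
Then $\bz^\omega$ is a limit of words in~$L_K$, while $\be$ is a limit of words outside~$L_K$.
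Hence $S_K$ violates the pseudoidentity in~\eqref{eq:SK}, and the right side of~\eqref{eq:SK} is contained in the left.

Conversely, suppose that $S_K\notin\gen T$.
Then $L_K$ is not recognized by the $\A$-generated free semigroup of~$\gen T$, so $T$ satisfies an identity $u\approx v$ with $u\in\A^+\setminus L_K$ and $v\in L_K$.
Write $v=v_1awbv_2$ with $w\in K$.
Let~$\bg$ be the inverse of $\bff w\bff$ in the group $\bff\ov K\bff$, so that $\bff w\bg=\bff$.
Let~$\sigma$ be the continuous endomorphism of $\wh{\A^+}$ given by
\[
a\mapsto\be a\bff,\qquad b\mapsto\bg b\be,
\]
and fixing the other letters. Then $\sigma(v)=\sigma(v_1)\,\bz\,\sigma(v_2)$.

We claim that $\be\sigma(u)\be\in\ov Y$.
For $y\in Y$ and $k,k'\in K$, let~$u'$ be obtained from~$u$ by the substitution $a\mapsto yak$, $b\mapsto k'by$.
By continuity, it suffices to show that $u'\notin L_K$.
Suppose that $u'$ has a factor in~$aKb$.
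This factor does not lie inside an inserted copy of~$y$, because $y\notin L_K$.
It does not contain~$c$, so it is disjoint from all these copies.
It therefore has the form $akw'k'b$, where $aw'b$ is a factor of~$u$ and $kw'k'\in K$.
Biunitarity gives $w'\in K$, contrary to $u\notin L_K$.

By the claim, $\be\sigma(u)\be$ lies in the group $\be\ov Y\be$, so its $\omega$-power is~$\be$.
Hence~$T$ satisfies
\[
\be\approx\big(\be\,\sigma(v_1)\,\bz\,\sigma(v_2)\,\be\big)^\omega.
\]
Let $e$ and~$z$ be the values of $\be$ and~$\bz$ under any evaluation in~$T$.
Then $z$ belongs to the finite monoid $eTe$, and the ideal that it generates there contains the identity element~$e$.
Thus $z$ is a unit of $eTe$ and $z^\omega=e$.
This proves~\eqref{eq:SK}.
In particular, $\excl(S_K)$ is a pseudovariety.
\end{proof}

\subsection{The semigroup $S^\sharp$}

Let $S$ be any finite semigroup.
Take an alphabet $\B_0=\{x_s\mid s\in S\}$, let $\varphi\colon\B_0^+\to S$ be the homomorphism with $\varphi(x_s)=s$, and put $K_s=\varphi^{-1}(s)$.
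Enlarge $\B_0$ to~$\B$ by adding an opening bracket~$\ell$ and a closing bracket~$r_s$ for each $s\in S$. Define
\[
K=\Big(\bigcup_{s\in S}\ell K_sr_s\Big)^*.
\]
A word of $K$ is thus a list of correctly evaluated products.
A prefix or suffix of such a word that itself lies in~$K$ consists of whole bracketed blocks.
Hence the regular submonoid~$K$ is biunitary, and $S^\sharp=S_K$ is {\ji} by Theorem~\ref{T:SK}.

\begin{proof}[Proof of Theorem~\ref{T:A}]
Let $w,w'\in\B_0^+$.
If $\varphi(w)=\varphi(w')$, then replacing a factor~$w$ by~$w'$ does not affect membership in~$L_K$.
If $\varphi(w)=s\neq\varphi(w')$, then $a\ell wr_sb\in L_K$ and $a\ell w'r_sb\notin L_K$.
The image of $\B_0^+$ in~$S^\sharp$ is therefore isomorphic to~$S$.

The subsets of $\A^+$ recognized by members of $\bA\malce\gen S$ are closed under Boolean operations and concatenation, and they include the star-free languages.
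They include each~$K_s$, which is the intersection of~$\B_0^+$ with a language recognized by~$S$.
They also include $Z=(\bigcup_s\ell\B_0^+r_s)^+$, which is star-free because it is defined by conditions on the first letter, the last letter, and the factors of length two.
Since
\[
K\setminus\{1\}=Z\setminus\bigcup_{s\neq t}\A^*\ell K_sr_t\A^*,
\]
they include~$L_K$. Hence $S^\sharp\in\bA\malce\gen S$.

Finally, if $\bV$ is closed under concatenation and $S,T\in\bV$, then $\gen{(S\times T)^\sharp}$ is a {\ji} subpseudovariety of~$\bV$ containing both $S$ and~$T$.
\end{proof}

\section{Some general results on join irreducible groups}\label{sec:general}

This section associates with a {\ji} group~$G$ a composition factor~$W$ of a relatively free profinite group, and shows that infinitely many copies of~$W$ force~$G$ to appear.
The diagonal argument is in the spirit of Higman's proof~\cite{Hig67} that the lattice of group varieties is not distributive.

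From now on, homomorphisms of profinite groups are continuous and subgroups are closed.
In particular, commutator and power subgroups are understood to be closed.

\subsection{Invariant subgroups}\label{sub:inv}

Let $G$ be a nontrivial member of a pseudovariety~$\bH$ of groups.
Let $F$ be a free pro-$\bH$ group of finite rank that maps onto~$G$.
A subgroup of~$F$ is \textit{invariant} if every endomorphism of~$F$ maps it into itself.
Invariant subgroups are normal, and the open ones form a base of neighborhoods of the identity.
One of these is the intersection~$N$ of the kernels of all homomorphisms $F\to G$.

\begin{lemma}\label{L:prime}
\begin{enumerate}[\rm(i)]
\item An open invariant subgroup~$X$ lies in~$N$ if and only if $G\in\gen{F/X}$.
\item If $G$ is {\ji}, then for all open invariant subgroups $X$ and~$Y$,
\begin{equation}\label{eq:prime}
X\cap Y\leq N\quad\Longrightarrow\quad X\leq N\ \text{ or }\ Y\leq N.
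\end{equation}
The converse holds when $\bH=\bG_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ is free, a homomorphism from~$F$ to a divisor of $T_1\times\cdots\times T_n$, where $T_i\in\bH$, lifts to the product.
It therefore kills every element that is killed by all homomorphisms from $F$ to the groups~$T_i$.

(i) If $X\leq N$, then $G$ is a quotient of $F/X$.
Every homomorphism $F\to F/X$ lifts to an endomorphism of~$F$ and so kills~$X$.
The converse thus follows from the preceding observation.

(ii) The first statement follows from part~(i), since $F/(X\cap Y)$ embeds in $F/X\times F/Y$.
Now let $\bH=\bG_p$ and assume~\eqref{eq:prime}.
If $G$ divides a product of two finite semigroups, then it is a quotient of a $p$-subgroup of the product, and so divides the product $T_1\times T_2$ of the two projections of this subgroup.
Let $X_i$ be the intersection of the kernels of all homomorphisms $F\to T_i$.
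Then $X_1\cap X_2\leq N$, so $X_i\leq N$ for some~$i$, and $G\in\gen{F/X_i}\subseteq\gen{T_i}$.
\end{proof}

For invariant subgroups $X\leq Y$, regard $Y/X$ as a group with operators $\End(F)$.
Simplicity, isomorphisms, and composition factors refer to these operators.
For a finite simple operator group~$W$, let $[Y/X:W]$ be the supremum, over all open invariant~$U$, of the multiplicity of~$W$ as a composition factor of $YU/XU$.
This multiplicity may be infinite, and it is additive along series.

\begin{proposition}\label{P:diagonal}
Suppose that $G$ is {\ji}.
Then there is a least invariant subgroup~$D$ not contained in~$N$, and $W=D/(D\cap N)$ is simple.
Further, $[F/X:W]$ is finite for every invariant subgroup $X\nleq N$.
\end{proposition}

\begin{proof}
Let $D$ be the intersection of the open invariant subgroups not contained in~$N$.
By~\eqref{eq:prime} and compactness, $D\nleq N$.
Every invariant subgroup is an intersection of open invariant subgroups, so $D$ has the required minimality.
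The simplicity of~$W$ follows.

Since $F/DN$ is finite, it remains to prove that $[DN/D:W]=0$.
Suppose that $A/B\cong W$ for invariant subgroups $D\leq B<A\leq DN$.
Put $A_0=A\cap N$ and $B_0=B\cap N$.
The modular law gives $A=DA_0$ and $B=DB_0$, whence
\[
A/B_0=A_0/B_0\times B/B_0,
\]
where $A_0/B_0\cong A/B\cong W$ and $B/B_0\cong D/(D\cap N)=W$.
Let $\Delta/B_0$ be the graph of an isomorphism between the two direct factors.
Then $\Delta$ is invariant.
It is not contained in $A\cap N=A_0$, so $\Delta\nleq N$ and hence $D\leq\Delta$.
But then $D\leq\Delta\cap B=B_0\leq N$, a contradiction.
\end{proof}

We call $W$ the \textit{critical factor} of~$G$ in~$F$.

\subsection{Lie powers}\label{sub:lie}

Let $\Zp$ be the ring of $p$-adic integers, and let $L^k(V)$ denote the component of degree~$k$ of the free Lie algebra on a free module~$V$.
Let $P$ be a free pro-$p$ group of rank~$n$, with lower central series $(\gamma_k)$.
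By the Magnus--Witt theorem, $\gamma_k/\gamma_{k+1}\cong L^k(\Zp^n)$, where $\End(P)$ acts through the matrix monoid $M_n(\Zp)$.
Filtering this lattice by powers of~$p$ shows the following:
\begin{enumerate}[\ (a)]
\item every composition factor of~$P$ is a composition factor of the $\Fp[M_n(\Fp)]$-module $L^k(\Fp^n)$ for some $k\geq1$;
\item every composition factor of $L^k(\Fp^n)$ has infinite multiplicity in $\gamma_k/\gamma_{k+1}$.
\end{enumerate}
Multiplicities will be computed by means of a standard lemma.

\begin{lemma}[see {\cite[Section~6.2]{Gre80}}]\label{L:green}
Let $\eps$ be an idempotent of a finite-dimensional algebra~$\Lambda$, and let $W$ be a simple $\Lambda$-module with $\eps W\neq0$.
Then $\eps W$ is a simple $\eps\Lambda\eps$-module, and $[Y:W]=[\eps Y:\eps W]$ for every finite-dimensional $\Lambda$-module~$Y$.
\end{lemma}

\section{Pseudovarieties of groups}\label{sec:groups}

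Let $\bM_p$ be the pseudovariety of $p$-groups whose derived subgroup is elementary abelian.
The first subsection shows that its free objects contain every possible critical factor infinitely often.
Theorem~\ref{T:B} is deduced in the second.

\subsection{The pseudovariety $\bM_p$}

\begin{proposition}\label{P:met}
Let $P$ be a free pro-$p$ group of finite rank~$n$, and put $M=P''(P')^p$.
Then $[P/M:W]=\infty$ for every composition factor~$W$ of~$P$.
\end{proposition}

\begin{proof}
Let $V=\Fp^n$, with basis $x_1,\ldots,x_n$, and let $W$ be a composition factor of $L^k(V)$.
If $k=1$, then $W$ has infinite multiplicity in $P/P'$. Assume that $k\geq2$.

Let $S(V)$ be the symmetric algebra of~$V$.
For $j\geq2$, let $Y_j(V)$ be the image of $L^j(V)$ under the natural map $V^{\otimes j}\to V\otimes S^{j-1}(V)$. This map sends
\[
[v_1,v_2,\ldots,v_j]\quad\text{to}\quad(v_1\otimes v_2-v_2\otimes v_1)v_3\cdots v_j,
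\]
so $Y=\bigoplus_{j\geq 2}Y_j(V)$ is an $S(V)$-submodule of $V\otimes S(V)$.

We first check that the map $\gamma_j\to Y_j(V)$ kills $\gamma_j\cap M$.
Use the Magnus representation, in which the $i$th generator of~$P$ acts on $V\otimes\Fp[[t_1,\ldots,t_n]]$ by $z\mapsto(1+t_i)z+x_i$.
The subgroup $P'$ acts by translations, so $M$ acts trivially.
By induction on~$j$, an element of~$\gamma_j$ acts by a translation with no terms of degree less than $j-1$ in the~$t_i$, and the term of degree $j-1$ is, up to sign, its image in $Y_j(V)$.
The assertion follows.
Thus $Y_j(V)$ is a quotient of the $j$th lower central factor of $P/M$, and it suffices to find~$W$ in $Y_j(V)$ for infinitely many~$j$.

Let $r$ be the least rank of a matrix that does not annihilate~$W$, and let~$\pi$ be the projection onto the first $r$ coordinates.
Every matrix of rank~$r$ is a two-sided multiple of~$\pi$, so $\pi W\neq0$.
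Since $\pi L^k(V)=L^k(\Fp^r)$ and $k\geq2$, we have $r\geq2$.
Also $\pi Y_j(V)=Y_j(\Fp^r)$.
By Lemma~\ref{L:green}, we may therefore assume that $n=r\geq2$.
Then $W$ is a simple $\GL(V)$-module annihilated by all singular matrices.

Let $\Omega$ be an algebraic closure of~$\Fp$.
An element of $\Omega\otimes Y$ can be evaluated at any $\Fp$-linear map $\xi\colon V\to\Omega$, giving a vector in $\Omega\otimes V$.
Choose $\xi$ injective.
Its orbit under $\GL(V)$ is regular, and $y=x_1\otimes x_2-x_2\otimes x_1$ does not vanish at~$\xi$.
Choose a polynomial $f\in\Omega\otimes S(V)$ with value~$1$ at~$\xi$ and value~$0$ on the rest of the orbit.
Each translate of $fy$ is nonzero at exactly one point of the orbit, and different translates give different points.
Hence $\Omega\otimes Y$ contains the regular module of $\GL(V)$.
It follows that $W$ is a $\GL(V)$-composition factor of some $Y_j(V)$.

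Finally, let $\delta\in S(V)$ be the product of all nonzero vectors of~$V$.
Invertible matrices fix~$\delta$ and singular matrices send it to zero.
For each $i\geq1$, the subspace $\delta^iY_j(V)$ of $Y_{j+i\deg\delta}(V)$ is therefore annihilated by singular matrices and is isomorphic to $Y_j(V)$ as a $\GL(V)$-module.
So it has~$W$ as an $M_n(\Fp)$-composition factor.
\end{proof}

\begin{theorem}\label{T:met}
Let $G$ be a {\ji} group and let $\bU$ be any pseudovariety of groups.
If $G\in\bG_p*\bU$, then $G\in\bM_p*\bU$.
In particular, every {\ji} $p$-group belongs to~$\bM_p$.
\end{theorem}

\begin{proof}
We may assume that $\bU$ is generated by one quotient of~$G$ and that $G\notin\bU$.
Let $F_0$ be a free profinite group of finite rank that maps onto~$G$, and let $R_0$ be the kernel of its largest quotient in~$\bU$.
Then $R_0$ is open, and so is free profinite of finite rank.
Factoring $F_0$ by the kernel of the maximal pro-$p$ quotient of~$R_0$ gives a free pro-$(\bG_p*\bU)$ group~$F$.
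The image~$R$ of~$R_0$ is invariant in~$F$ and is a free pro-$p$ group of finite rank.

Let $N$, $D$, and~$W$ be as in Proposition~\ref{P:diagonal}.
Since $G\notin\bU$, we have $R\nleq N$, and so $D\leq R$.
Endomorphisms of~$F$ restrict to endomorphisms of~$R$.
Refining an $\End(R)$-composition series therefore shows that $W$ is an $\End(F)$-composition factor of some $\End(R)$-composition factor~$W'$ of~$R$.
By Proposition~\ref{P:met}, the factor~$W'$ has infinite multiplicity in $R/M$, where $M=R''(R')^p$.
Hence $[F/M:W]=\infty$, and Proposition~\ref{P:diagonal} gives $M\leq N$.
Thus $G$ is a quotient of $F/M$ and belongs to $\bM_p*\bU$.
\end{proof}

\subsection{Saturated pseudovarieties}

\begin{proof}[Proof of Theorem~\ref{T:B}]
For any finite group~$G$, the quotient $G/\Phi(G)$ is a subdirect product of primitive permutation groups.
By Baer's theorem \cite[Theorem~A.15.2]{DH92}, a primitive group is monolithic with complemented abelian monolith, or is a subdirect product of at most two monolithic groups with non-abelian monolith.
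These monolithic groups are {\ji} by the theorems of Bergman and of Kov\'acs and Newman.
Hence $\bH^\Phi\subseteq\bH^{\ji}$.

Every finite group is a subdirect product of monolithic groups, so each {\ji} subpseudovariety of~$\bH$ is generated by a monolithic group~$G$.
The nilpotent normal subgroup $\Phi(G)$ is then a $p$-group for some~$p$.
Theorem~\ref{T:met} gives $G\in\bM_p*\bH^\Phi$, whence $\bH^{\ji}\subseteq\bMet*\bH^\Phi$.

It remains to show that if $\bH$ is saturated and $\bH\subseteq\bMet*\bH^\Phi$, then $\bH=\bH^\Phi$.
Let $F$ be a free pro-$\bH$ group of finite rank at least two, and let~$R$ be the kernel of its maximal pro-$\bH^\Phi$ quotient.
Then $R$ is metabelian.
If $R\neq1$, then $F$ has a nontrivial abelian normal pro-$p$ subgroup for some~$p$.
Saturation makes $F$ projective, so its Sylow $p$-subgroups are free pro-$p$ groups \cite[Sections~7.6 and~7.7]{RZ10}.
A free pro-$p$ group with a nontrivial abelian normal subgroup is procyclic.
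But $\bH$ contains the cyclic group~$\Z_p$ of order~$p$, so $F$, and hence each of its Sylow $p$-subgroups, maps onto $\Z_p\times\Z_p$.
This contradiction shows that $R=1$ in every rank.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ext}]
Theorem~\ref{T:met} gives $\bG_p^{\ji}\subseteq\bM_p\neq\bG_p$.
Any other nontrivial extension-closed pseudovariety~$\bH$ contains $\Z_p$ and~$\Z_q$ for distinct primes $p$ and~$q$.
For $G\in\bH$, the wreath product $H=\Z_q\wr G$ has no nontrivial normal $p$-subgroup, since its base group is self-centralizing.
Hence $H$ acts faithfully on the sum of its simple $\Fp H$-modules~$V$.
Each group $V\rtimes(H/C_H(V))$ is primitive and belongs to~$\bH$, so $H$ and~$G$ lie in~$\bH^\Phi$.
Thus $\bH^{\ji}=\bH$.

The last statement is known (cf.~\cite{MSW98}) and can be seen as follows.
If $\bG_p\subseteq\bV_1\vee\bV_2$, then $\bG_p=(\bG_p\cap\bV_1)\vee(\bG_p\cap\bV_2)$, as in the proof of Lemma~\ref{L:prime}.
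If both terms were proper, then some free pro-$p$ group would have two nontrivial normal subgroups with trivial intersection.
It would then contain $\Zp\times\Zp$, whereas its subgroups are free.
\end{proof}

\section{Join irreducible $p$-groups}\label{sec:p}

This section has four subsections.
The first two concern the multilinear part of the free Lie algebra, and the last two prove the two parts of Theorem~\ref{T:C}.

\subsection{Characters of symmetric groups}

Let $\Lie(k)$ be the multilinear part of $L^k(\Zp^k)$, regarded as a module for the symmetric group~$\Sym_k$.
For an ordinary irreducible character~$\chi$, let $m_\chi$ be its multiplicity in the character of $\Lie(k)$.
For a simple $\Fp\Sym_k$-module~$\Theta$, let $d_{\chi\Theta}$ be the multiplicity of~$\Theta$ in the reduction of~$\chi$ modulo~$p$.

\begin{lemma}\label{L:char}
For each prime~$p$, there is an integer~$k_p$ with the following property.
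If $k\geq k_p$ and $\Theta$ is a simple $\Fp\Sym_k$-module, then $0<d_{\chi\Theta}<m_\chi$ for some irreducible character~$\chi$.
\end{lemma}

\begin{proof}
Call the partitions $(k)$, $(k-1,1)$, $(2,1^{k-2})$, $(1^k)$, and their characters, \textit{exceptional}.
We first show that $m_\chi\geq3$ for all other~$\chi$ when $k$ is large, following the method of Swanson~\cite{Swa18}.
If $\rho$ is a $k$-cycle and $\mu$ is the M\"obius function, then \cite[Chapter~8]{Reu93}
\[
k\,m_\chi=\sum_{j\mid k}\mu(j)\chi(\rho^{k/j}).
\]
For $k=jm$ with $j\geq2$, the inequality of Fomin and Lulov~\cite{FL97} and Stirling's estimates give
\[
|\chi(\rho^m)|\leq\frac{m!\,j^m}{(k!)^{1/j}}\,\chi(1)^{1/j}\leq3\sqrt{k\chi(1)}.
\]
If $k\geq9$ and $\chi$ is not exceptional, then $\chi(1)\geq k(k-3)/2\geq k^2/4$ by Rasala~\cite{Ras77}.
Writing $\nu(k)$ for the number of divisors of~$k$, we obtain
\[
k\,m_\chi\geq\chi(1)\big(1-6\nu(k)/\sqrt k\,\big).
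\]
Since $\nu(k)=o(\sqrt k)$, we can choose $k_p\geq\max\{9,p+2\}$ so that $m_\chi\geq3$ for all non-exceptional~$\chi$ whenever $k\geq k_p$.

The simple modules $\Theta^\lambda$ are indexed by the $p$-regular partitions~$\lambda$, and $\Theta^\lambda$ occurs exactly once in the reduction of~$\chi^\lambda$ \cite[Sections~11 and~12]{Jam78}.
This settles the case of non-exceptional~$\lambda$.
Since $k\geq p+2$, only $\lambda=(k)$ and $\lambda=(k-1,1)$ remain.

Let $p$ be odd.
The Brauer characters of these two modules are positive at a transposition, with value $1$, $k-3$, or $k-4$.
The sign twist of either one is therefore some $\Theta^\kappa$ with $\kappa$ not exceptional.
Take for~$\chi$ the sign twist of~$\chi^\kappa$.

Let $p=2$.
The $j$th exterior power of the natural permutation module over~$\mathbb F_2$ is the permutation module on $j$-element subsets.
Comparing characters for $j=2,3$ gives, on elements of odd order,
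\[
\chi^{(k-2,1,1)}=\chi^{(k)}+\chi^{(k-2,2)},\qquad
\chi^{(k-3,1,1,1)}=\chi^{(k-1,1)}+\chi^{(k-3,3)}.
\]
All decomposition numbers of partitions with at most two parts are $0$ or~$1$ \cite[Theorem~24.15]{Jam78}.
The two characters on the left thus contain $\Theta^{(k)}$ and $\Theta^{(k-1,1)}$, respectively, once or twice.
\end{proof}

\subsection{Multilinear components}

We use the idempotents that define the cross effects of a functor; compare~\cite{Kuh94}.
Let $x_1,\ldots,x_d$ be the standard basis of $\Fp^d$ or of~$\Zp^d$.
For $I\subseteq\{1,\ldots,d\}$, let $\pi_I$ be the projection onto the span of $\{x_i\mid i\in I\}$.
In the monoid ring of the matrix monoid, put
\[
\eps_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\pi_J,\qquad\eps_k=\eps_{\{1,\ldots,k\}}.
\]
The $\eps_I$ are orthogonal idempotents with sum~$1$, and $\eps_I$ is conjugate to $\eps_{|I|}$ by a permutation matrix.
The product $\pi_J\eps_I=\eps_I\pi_J$ is $\eps_I$ if $I\subseteq J$ and is zero otherwise.
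On a Lie power, $\eps_I$ projects onto the span of the monomials that involve precisely the~$x_i$ with $i\in I$.
In particular, $\eps_kL^j=0$ for $k>j$, and $\eps_kL^k(\Zp^d)=\Lie(k)$.

By multilinearity, every matrix $g=(g_{ij})$ satisfies
\begin{equation}\label{eq:multi}
\eps_kg\eps_k=\sum_{\tau\in\Sym_k}g_{\tau(1),1}\cdots g_{\tau(k),k}\;\tau\eps_k
\end{equation}
as an operator on $L^k(\Zp^d)$ and on $L^k(\Fp^d)$.

\begin{lemma}\label{L:multi}
Let $1\leq k<d$.
Then \eqref{eq:multi} holds on every $\Fp[M_d(\Fp)]$-module~$Y$ with $\eps_{k+1}Y=0$.
\end{lemma}

\begin{proof}
Write $(v_1,\ldots,v_k)$ for the matrix with these first $k$ columns and all other columns zero.
Then $g\eps_k=(gx_1,\ldots,gx_k)\eps_k$, and $(v_1,\ldots,v_k)\eps_k=0$ whenever some $v_i$ is zero.
Expanding $\eps_{k+1}$ therefore shows that $\eps_{k+1}(x_1+x_{k+1},x_2,\ldots,x_k)\eps_k$ equals
\[
\big((x_1+x_{k+1},x_2,\ldots,x_k)-(x_1,x_2,\ldots,x_k)-(x_{k+1},x_2,\ldots,x_k)\big)\eps_k,
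\]
where the subtractions take place in the monoid ring.
This element annihilates~$Y$.
Multiplying it on the left by arbitrary matrices shows that the operator $(v_1,\ldots,v_k)\eps_k$ on~$Y$ is additive in~$v_1$.
By symmetry, it is $\Fp$-multilinear in $v_1,\ldots,v_k$.
Now expand each $gx_j$ in the standard basis, and note that $\eps_k(x_{i_1},\ldots,x_{i_k})=0$ unless $\{i_1,\ldots,i_k\}=\{1,\ldots,k\}$.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{P:class}
For each prime~$p$, the {\ji} $p$-groups have bounded nilpotency class.
\end{proposition}

\begin{proof}
Let $G$ be a {\ji} $p$-group of class~$c$.
Let $F$ be a free pro-$p$ group of finite rank $d>\max\{c,k_p\}$ that maps onto~$G$, and let $N$, $D$, and~$W$ be as in Proposition~\ref{P:diagonal}.
Then $\gamma_{c+1}\leq N$ and $\gamma_c\nleq N$, so $D\leq\gamma_c$ and $W$ is a composition factor of $L^c(\Fp^d)$.
Also $[F/\gamma_c:W]$ is finite.
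By Subsection~\ref{sub:lie},
\begin{equation}\label{eq:first}
c=\min\{j\mid[L^j(\Fp^d):W]\neq0\}.
\end{equation}
Let $k$ be the largest integer with $\eps_kW\neq0$, so that $1\leq k\leq c<d$, and put $\eps=\eps_k$.
By Lemma~\ref{L:multi}, formula~\eqref{eq:multi} holds on~$W$ as well as on $L^k(\Fp^d)$.
Lemma~\ref{L:green} then shows that $\Theta=\eps W$ is a simple $\Fp\Sym_k$-module and that
\begin{equation}\label{eq:transfer}
[Y:W]=[\eps Y:\Theta]\quad\text{for every quotient $Y$ of $L^k(\Fp^d)$},
\end{equation}
where the right side is a multiplicity of $\Sym_k$-modules.

We claim that $k<k_p$.
Suppose not, and choose $\chi$ with $0<d_{\chi\Theta}<m_\chi$ by Lemma~\ref{L:char}.
Then $\Theta$ occurs in the reduction of $\Lie(k)$, so \eqref{eq:first} and~\eqref{eq:transfer} give $k=c$.
Let $D_1$ and~$N_1$ be the images of $D$ and $N\cap\gamma_c$ in $L=\gamma_c/\gamma_{c+1}$.
Then $D_1$ is the least $\Zp[M_d(\Zp)]$-submodule of~$L$ not contained in~$N_1$, and $D_1/(D_1\cap N_1)\cong W$.
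Hence $\eps D_1/(\eps D_1\cap N_1)\cong\Theta$.

Let $U$ be a $\Zp\Sym_k$-submodule of $\eps D_1$ not contained in~$N_1$.
The $\Zp[M_d(\Zp)]$-submodule~$\widetilde U$ that it generates contains~$D_1$, and $\eps\widetilde U=U$ by~\eqref{eq:multi}.
Thus $U=\eps D_1$.
It follows that $\eps D_1$ has a unique maximal submodule, with quotient~$\Theta$, and so is a quotient of the projective cover of~$\Theta$ over $\Zp\Sym_k$.
By Brauer reciprocity \cite[Chapter~15]{Ser77}, the multiplicity of~$\chi$ in this cover is $d_{\chi\Theta}$; here we use that every field splits~$\Sym_k$.
Since $d_{\chi\Theta}<m_\chi$, the character~$\chi$ survives in $\eps L/\eps D_1$.

Let $Z$ be the quotient of $L/D_1$ by its torsion submodule.
Then $\chi$ occurs in~$\eps Z$, so $\Theta$ occurs in $\eps(Z/pZ)$.
By~\eqref{eq:transfer}, the factor $W$ occurs in $Z/pZ$, and hence in $p^iZ/p^{i+1}Z$ for every~$i$.
Thus $[F/D:W]=\infty$, contrary to Proposition~\ref{P:diagonal}.
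The claim is proved.

Let $\pi$ be the projection onto the first $k_p$ coordinates.
By the claim, $\pi W\neq0$.
By~\eqref{eq:first} and Lemma~\ref{L:green}, the class~$c$ is the least~$j$ for which the simple $\Fp[M_{k_p}(\Fp)]$-module $\pi W$ occurs in $L^j(\Fp^{k_p})$.
This algebra has only finitely many simple modules, so there are only finitely many possibilities for~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(i)]
Let $c$ be the bound from Proposition~\ref{P:class}, and let $q>c$ be a power of~$p$.
By Theorem~\ref{T:met}, every {\ji} $p$-group belongs to the pseudovariety~$\bU$ of groups in~$\bM_p$ of class at most~$c$.
Let $Q$ be a free pro-$\bU$ group of finite rank.
Since $p$ divides $\binom qi$ for $2\leq i\leq c$, the Hall--Petrescu formula shows that $x\mapsto x^q$ is an endomorphism of~$Q$.
If $x^q\in Q'$, then $x\in Q'$ because $Q/Q'$ is torsion free, and so $x^q=1$.
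Thus $Q$ embeds in $Q/Q'\times Q/Q^q$.

It follows that every non-abelian {\ji} group in~$\bU$ has exponent dividing~$q$.
A variety of groups of class at most~$c$ is generated by its free group of rank~$c$ \cite[Section~3.5]{Neu67}, and there are only finitely many $c$-generated groups of class at most~$c$ and exponent dividing~$q$.
The result follows.
\end{proof}

\subsection{Decidability}

In this subsection, put $q=p$ if $p$ is odd and $q=4$ if $p=2$.
A pro-$p$ group~$U$ is \textit{powerful} if $[U,U]\leq U^q$.
Three results are required.
\begin{enumerate}[\ (P1)]
\item A finitely generated pro-$p$ group that does not have $\Z_p\wr\Z_{p^n}$ as a section for some~$n$ is $p$-adic analytic, that is, of finite rank (Shalev~\cite{Sha92}).
\item In a pro-$p$ group of finite rank, all sufficiently small open normal subgroups are powerful \cite[Proposition~3.9]{DDMS99}.
\item In a powerful finite $p$-group~$U$, the map $x\mapsto x^{p^i}$ induces a homomorphism of $U/U^p$ onto $U^{p^i}/U^{p^{i+1}}$ \cite[Theorem~2.7]{DDMS99}.
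\end{enumerate}

\begin{lemma}\label{L:wreath}
Every group in $\bM_p$ belongs to $\gen{\Z_p\wr\Z_{p^n}}$ for some~$n$.
\end{lemma}

\begin{proof}
Let $\Gamma_r=\Fp[[t_1,\ldots,t_r]]\rtimes\Zp^r$, where the $i$th generator of $\Zp^r$ acts as multiplication by $1+t_i$.
A group in~$\bM_p$ embeds in a power of $\Z_p\wr A$ for some abelian $p$-group~$A$, and $\Z_p\wr A$ is a quotient of some~$\Gamma_r$.
Since $\Gamma_1$ is the inverse limit of the groups $\Z_p\wr\Z_{p^n}$, it suffices to show that homomorphisms into~$\Gamma_1$ separate the elements of~$\Gamma_r$.

The coordinates of $\Zp^r$ detect elements outside the base group.
For the base group, use the homomorphisms induced by $t_i\mapsto t_1^{p^{e_i}}$.
Given a nonzero power series, take its first nonzero coefficient as a series in~$t_r$.
By induction on~$r$, this coefficient has a nonzero image for some $e_1,\ldots,e_{r-1}$.
The whole series then has a nonzero image for all large~$e_r$.
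\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(ii)]
A {\ji} nilpotent group must be a nontrivial $p$-group.
Membership in $\gen T$ is decidable for a given finite semigroup~$T$, so failure of join irreducibility can be detected by enumerating pairs of finite semigroups.
It remains to give a checkable certificate for a nontrivial $p$-group~$G$ to be~{\ji}.

Let $F$ be a free pro-$p$ group of finite rank that maps onto~$G$, and define~$N$ as in Subsection~\ref{sub:inv}.
For an open invariant subgroup $U\leq N$, put $U^*=U^q[U,U,U]$; this subgroup is also open and invariant.
Call $U$ a \textit{certificate} if
\begin{enumerate}[\ (a)]
\item among the invariant subgroups that contain~$U^*$ and are not contained in~$N$, there is a least one, say~$C$;
\item $UC/C$ is abelian and has no composition factor isomorphic to the simple factor $W=C/(C\cap N)$.
\end{enumerate}
The finite groups $F/U$, with their distinguished generators, can be enumerated, and $F/U^*$ can be computed from $F/U$ by the Reidemeister--Schreier method.
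Conditions (a) and~(b) can then be checked in $F/U^*$.
We show that $G$ is {\ji} if and only if a certificate exists.

Suppose that $G$ is {\ji}, and let $D$ be as in Proposition~\ref{P:diagonal}.
By Lemma~\ref{L:prime}(i), all finite sections of $F/D$ lie in $\excl(G)$.
Theorem~\ref{T:met}, Lemma~\ref{L:wreath}, and~(P1) show that $F/D$ has finite rank.
By~(P2) and Proposition~\ref{P:diagonal}, if $U$ is small enough, then $UD/D$ is powerful and contains no copy of the critical factor.
Such a~$U$ is a certificate, with $C=DU^*$.

Conversely, let $U$ be a certificate and let $X\nleq N$ be open and invariant.
Then $[U,U]\leq C\leq XU^*$.
Hence the finite $p$-group $H=UX/X$ satisfies $[H,H]\leq H^q[H,H,H]$, and so is powerful.
The image of~$C$ in $F/X$ lies in $H^q\leq H^p$, so $H/H^p$ is a quotient of $UC/C$.
The maps in~(P3) commute with all operators, whence $[UX/X:W]=0$.

If $Y\nleq N$ is a second open invariant subgroup, then $(UX\cap UY)/(X\cap Y)$ embeds in $UX/X\times UY/Y$ and so has no composition factor~$W$.
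But it contains the image of~$C$, which would map onto~$W$ if $X\cap Y\leq N$.
Thus \eqref{eq:prime} holds, and $G$ is {\ji} by Lemma~\ref{L:prime}(ii).
\end{proof}

\section{Commutative semigroups}\label{sec:com}

Let $N_n=\langle a\mid a^n=0\rangle$, and let $N_n^I$ be obtained from~$N_n$ by adjoining an identity element.

\begin{proposition}\label{P:com}
The {\ji} pseudovarieties of commutative semigroups are precisely $\gen{\Z_{p^n}}$, $\gen{N_{n+1}}$, and $\gen{N_n^I}$, where $p$ is prime and $n\geq1$.
\end{proposition}

\begin{proof}
These pseudovarieties are {\ji} by \cite[Section~5]{LRS19}.
A finite commutative semigroup~$S$ with set of idempotents~$E$ is a subdirect product of the monoids~$eS$, where $e\in E$, and the nilpotent Rees quotient $S/ES$.
Hence it suffices to consider a {\ji} commutative semigroup~$S$ that is a monoid or is nilpotent.

The identities of a commutative monoid are determined by its identities in one variable.
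So a finite one generates $\gen{\Z_m}$ or $\gen{\Z_m}\vee\gen{N_n^I}$ for some $m$ and~$n$, and the first case follows.

Let $S$ be nilpotent, and fix a surjection $\A^+\to S$ with $\A$ finite.
Let $c$ be the greatest length of a word with nonzero value, and let $k$ be the greatest number of occurrences of one letter in such a word of length~$c$.
The value of a word is determined by its length capped at $c+1$ and its letter counts modulo $c+1$.
Hence $S\in\gen{N_{c+1}}\vee\gen{\Z_{c+1}}$, and join irreducibility gives $S\in\gen{N_{c+1}}$.
If $k=c$, then $N_{c+1}$ embeds in~$S$, and so $\gen S=\gen{N_{c+1}}$.

Suppose that $k<c$.
Let $T_1$ be the quotient of $\A^+$ that records the last letter of a word and, for each letter, its number of occurrences before the last position, capped at~$k$.
Let $T_2$ be the quotient that records the prefix of length~$c$, or the whole word if it is shorter.
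These semigroups satisfy
\[
x^ky\approx x^{k+1}y\qquad\text{and}\qquad x_1\cdots x_c\,y\approx x_1\cdots x_c,
\]
respectively, and $S$ violates both identities.

Let $w$ and $w'$ be distinct words with the same image in $T_1\times T_2$, where $|w|\leq|w'|$.
Either both are longer than~$c$, or $w$ has length~$c$ and is a proper prefix of~$w'$.
In the latter case, equality in~$T_1$ forces the last letter of~$w$ to occur more than $k$ times in~$w$.
In both cases $w$ and~$w'$ have value zero in~$S$.
Thus $S$ divides $T_1\times T_2$, which contradicts its join irreducibility.
\end{proof}

\end{document}
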